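\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tcap}{\mathsf{cap}}
\newcommand{\hind}{h_{\mathrm{ind}}}
\newcommand{\God}{\Gamma^{\otimes d}}
\newcommand{\Xd}{X^{\otimes d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eqdef}{\triangleq}

\begin{document}

\title{\textbf{On the Capacity of Axial Products as a Function of the Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imposing a one-dimensional constraint along each of $d$ axes gives a sequence of capacities, whose limit is known to be the independence entropy. We characterize the sequences that occur for $d\geq2$, among those whose distance from the limit at least halves with every added dimension. They are exactly the upper semicomputable sequences whose limit has the form $\frac1P\log_2M$. A single mixing constraint on triples of letters realizes the whole sequence. In particular, the capacity may be uncomputable in every dimension $d\geq2$, and it is undecidable whether it ever reaches its limit. When the limit is zero we show that geometric decay is necessary, so that only the constant $\frac12$ separates our result from a complete characterization in that case. Triples cannot be replaced by pairs: for convex semiconstrained systems on pairs we approximate the capacity in every dimension, with an explicit error bound.
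\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{constrained} system describes the words that a storage medium can record reliably, and its capacity is the highest rate at which data can be encoded into these words. In one dimension the capacity is the logarithm of an eigenvalue. Most of the multidimensional systems that have been studied, such as the run-length-limited ones, are axial products: one constraint $\Gamma$ is imposed on all lines parallel to any of the $d$ axes. Thus one finite rule defines a whole sequence of capacities $\tcap(\God)$, and for $d\geq2$ very few of them are known.

The limit of this sequence is well understood. Following the work of Ordentlich and Roth on run-length-limited constraints \cite{OrdRot04}, Louidor, Marcus, and Pavlov \cite{LouMarPav13} introduced the independence entropy $\hind(\Gamma)$. They showed how to compute it, and found the rate at which the capacity converges to it in several examples. Meyerovitch and Pavlov \cite{MeyPav14} proved that it is always the limit. Elishco, Meyerovitch, and Schwartz \cite{EliMeySch18} extended this theorem to convex semiconstrained systems (SCSs), which restrict the frequencies of patterns instead of forbidding them. Their motivation was to find meaningful expressions that approximate multidimensional capacities.

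These works leave open what the sequence can do before the limit. For general constraints in a fixed dimension $d\geq2$, Hochman and Meyerovitch \cite{HocMey10} showed that the capacities are exactly the non-negative numbers that can be computed from above. Axial products appear much more rigid. Every axis obeys the same rule, the alphabet cannot grow with $d$, and arrays that are constant along diagonals can never be excluded. Moreover, the limit is computable, and so is every term when the constraint is a symmetric relation between adjacent letters \cite{Fri97,Bui26}. One might therefore hope for a formula, or at least an algorithm, when $d$ is large.

We show that there is neither. Let $(a_d)_{d\geq2}$ be any sequence that can be computed from above and satisfies $0\leq a_{d+1}\leq a_d/2$, and let $\lambda$ be the independence entropy of any fully constrained system. Our main result provides one mixing constraint $\Gamma$ on triples of consecutive letters such that
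\[
\tcap(\God)=\lambda+a_d\qquad\text{for every } d\geq2 .
\]
Computability from above is necessary. When $\lambda=0$ we prove that $a_{d+1}\leq\theta a_d$ is necessary as well, for some $\theta<1$. We do not determine whether the constant $\frac12$ can be increased. We also show that the capacity of an axial product of a constraint on pairs is always computable, with no symmetry assumption, and that this extends to convex SCSs given by rational inequalities.

Two of our ingredients come from earlier work. One is the simulation of effective subshifts by two-dimensional constraints \cite{Hoc09,AubSab13,DurRomShe12}. The other is the idea, from \cite{HocMey10}, of converting a frequency into capacity. The new ingredient is a way to run a separate simulation for each of the $d$ directions over an alphabet that does not depend on $d$. The letters store sums over all directions, and a line recovers its own summand by taking differences. The simulations then compete for a common resource, and this lets them detect how many directions there are.

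Section~\ref{sec:pre} collects the definitions and the results that we quote. Section~\ref{sec:count} contains the construction, and Section~\ref{sec:seq} derives the main theorem and the necessary condition. Section~\ref{sec:two} treats constraints on pairs. Consequences and open questions appear in Section~\ref{sec:disc}.

\section{Preliminaries}
\label{sec:pre}

We write $[n]\eqdef\{0,\dots,n-1\}$. The unit vectors of $\Z^d$ are $\be_0,\dots,\be_{d-1}$, their sum is $\bone$, and the \emph{level} of $\bv\in\Z^d$ is $\ell(\bv)\eqdef\sum_iv_i$. Alphabets are finite, logarithms are to base $2$, and $\cP(W)$ is the set of probability measures on $W$.

\begin{definition}[\cite{EliMeySch18}]
A one-dimensional SCS with \emph{window} $k$ is a set $\Gamma\subseteq\cP(\Sigma^k)$, which we assume to be closed. Let $\mathcal B_{n,\epsilon}$ consist of the arrays in $\Sigma^{[n]^d}$ whose cyclic empirical distribution of $k$-tuples, in each of the $d$ directions, is within total variation distance $\epsilon$ of $\Gamma$. The capacity of the $d$-axial product is
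\[
\tcap(\God)\eqdef\lim_{\epsilon\to0^+}\limsup_{n\to\infty}\frac1{n^d}\log|\mathcal B_{n,\epsilon}|.
\]
\end{definition}

The large deviation principle for empirical fields \cite[Sec.~15.5]{Geo11}, together with upper semicontinuity of the entropy rate $h(\mu)$, gives
\begin{equation}
\label{eq:var}
\tcap(\God)=\max h(\mu).
\end{equation}
Here the maximum is over the shift-invariant measures $\mu$ on $\Sigma^{\Z^d}$ whose marginal on $[k]\be_i$ belongs to $\Gamma$ for every $i$. We only consider systems for which such measures exist.

The system is \emph{fully constrained} if $\Gamma=\{\mu:\mu(L)=1\}$ for a set $L\subseteq\Sigma^k$ of \emph{allowed} words. We identify it with the set $X\subseteq\Sigma^\Z$ of sequences all of whose $k$-tuples are allowed. We write $\Xd$ for the set of arrays on $\Z^d$ all of whose axis-parallel lines belong to $X$. By \eqref{eq:var} and the variational principle, $\tcap(\God)$ is the topological entropy
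\[
h(\Xd)\eqdef\lim_{n\to\infty}\frac1{n^d}\log\left|\{x_{[n]^d}:x\in\Xd\}\right|.
\]
The system $X$ is \emph{mixing} if any two of its words can be joined, within $X$, by a word of any sufficiently large length.

\begin{theorem}[\cite{LouMarPav13,MeyPav14}]
\label{th:limit}
For a fully constrained system, $\tcap(\God)$ converges to the independence entropy $\hind(\Gamma)$, and $\hind(\Gamma)=\frac1P\log M$ for some positive integers $P$ and $M$.
\end{theorem}

\begin{definition}
A real number $a$ is \emph{upper semicomputable} if the set of rationals $q>a$ is recursively enumerable. A sequence $(a_d)$ is \emph{upper semicomputable} if the set of pairs $(d,q)$, with $q>a_d$ rational, is recursively enumerable.
\end{definition}

The entropy $h(\Xd)$ is the infimum, over $n$, of $n^{-d}$ times the logarithm of the number of arrays on $[n]^d$ that violate no constraint \cite{Fri97,HocMey10}. Hence the sequence of capacities of a fully constrained system is upper semicomputable.

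A set $E\subseteq\mathcal A^\Z$ is an \emph{effective subshift} if it is defined by forbidding a recursively enumerable set of words. A \emph{tiling system} consists of a finite set $T$ and relations $R_{\rm h},R_{\rm v}\subseteq T^2$. Its set of tilings, $Z$, consists of the maps $\zeta:\Z^2\to T$ such that, for all $r$ and $b$,
\[
(\zeta(r,b),\zeta(r,b+1))\in R_{\rm h},\qquad(\zeta(r,b),\zeta(r+1,b))\in R_{\rm v}.
\]

\begin{theorem}[\cite{AubSab13,DurRomShe12}]
\label{th:sim}
For every non-empty effective subshift $E\subseteq\mathcal A^\Z$ there are a tiling system with $h(Z)=0$ and a map $\pi:T\to\mathcal A$ such that
\[
\{\pi\circ\zeta:\zeta\in Z\}=\{(r,b)\mapsto\omega_{r+b}\;:\;\omega\in E\}.
\]
\end{theorem}

The version with zero entropy is stated in \cite[Th.~2.9]{BarBisDalThi24}, for a subshift of finite type and with $\omega_b$ in place of $\omega_{r+b}$. The form above follows by shearing the lattice and passing to a higher-block presentation. Neither operation changes the entropy.

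\section{A Constraint That Detects the Dimension}
\label{sec:count}

Throughout this section $(a_d)_{d\geq2}$ is an upper semicomputable sequence with $0\leq a_{d+1}\leq a_d/2$. Choose a power of two $K\geq2$ with $\log K\geq4a_2$, and put
\[
\gamma_d\eqdef\frac{2^da_d}{\log K}.
\]
The sequence $(\gamma_d)$ is upper semicomputable and non-increasing, with values in $[0,1]$.

Let $E$ be the set of pairs $(y,w)$ of bi-infinite binary sequences that satisfy the following condition for every $e\geq2$:
\begin{equation}
\label{eq:E}
\begin{gathered}
\text{if $w$ contains $e-1$ consecutive zeros, then for every $n\geq1$,}\\
\text{any $n$ consecutive entries of $y$ contain at most $\gamma_en+1$ ones.}
\end{gathered}
\end{equation}
A violation is visible in a finite word and amounts to an inequality $q>\gamma_e$ with $q$ rational. Thus $E$ is an effective subshift. Fix a tiling system for $E$ as in Theorem~\ref{th:sim}, and write $\pi=(f,g)$. Each $\zeta\in Z$ then \emph{represents} a pair $(y,w)\in E$, in the sense that
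\begin{equation}
\label{eq:rep}
f(\zeta(r,b))=y_{r+b},\qquad g(\zeta(r,b))=w_{r+b},
\end{equation}
and each pair in $E$ is represented. We identify $T$ with a cyclic group, so that tiles may be added.

The plan is as follows. Arrays will be divided into cells of side $2$, and $y$ will mark the levels on which a cell may store one of $K$ symbols. Each direction will have its own pair $(y,w)$, and the supports of the $d$ sequences $w$ will have to be disjoint. One of these sequences must then contain $d-1$ consecutive zeros, so that \eqref{eq:E} applies with $e=d$.

\begin{definition}
\label{def:X}
A letter is a tuple of registers $(C,A,B,N,D)$, where
\[
C\in\Z_3^4,\quad A=(A_0,A_1,A_2)\in T^3,\quad B=(B_0,B_1)\in T^2,\quad N=(N_0,N_1)\in\{0,1\}^2,\quad D\in[K].
\]
Let $(\bu_p)_{p\in\Z_4}$ be the standard basis of $\Z_3^4$. An ordered pair of letters, the second one written with primes, is a \emph{step} with \emph{phase} $p\in\Z_4$ and \emph{label} $z=(z_0,z_1)\in R_{\rm h}$ if $C'-C=\bu_p$ and the following conditions hold for $t=0,1$.
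\begin{itemize}
\item If $p\in\{0,2\}$ (an \emph{even} step), then
\[
A'=A,\qquad B'_t-B_t=z_t,\qquad N'_t-N_t=(-1)^{p/2}g(z_t),\qquad D'=D,
\]
and $D=0$ unless $f(z_0)=1$. The equation for $N$ is over the integers.
\item If $p\in\{1,3\}$ (an \emph{odd} step), then
\[
A'_t-A_{t+1}=z_t,\qquad B'_0=B_1,\qquad N'_0=N_1.
\]
\end{itemize}
A triple of letters is allowed if it consists of a step with phase $p$ and label $z$, followed by a step with phase $p+1$ and label $z'$, where $z'=z$ if $p$ is even, and $(z_t,z'_t)\in R_{\rm v}$ for $t=0,1$ if $p$ is odd. We denote by $X$ the resulting system with window $3$.
\end{definition}

The two letters of a step determine its phase and its label. Given $x\in\Xd$, we write $p_i(\bv)$ and $z^i(\bv)$ for the phase and the label of the step from $\bv$ to $\bv+\be_i$. From now on $d\geq2$. We begin with the phases.

\begin{lemma}
\label{lem:dich}
Every $x\in\Xd$ is of one of the following two kinds:
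\begin{enumerate}
\item \emph{regular}: $p_i(\bv)-v_i\bmod4$ is independent of $\bv$, for every $i$;
\item \emph{folded}: there are $i\neq j$ such that $p_i(\bv)=p_j(\bv)$ for all $\bv$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Fix $i\neq j$. Following $C$ along the two paths from $\bv$ to $\bv+\be_i+\be_j$ gives
\[
\bu_{p_i(\bv)}+\bu_{p_j(\bv+\be_i)}=\bu_{p_j(\bv)}+\bu_{p_i(\bv+\be_j)}.
\]
Over $\Z_3$, a sum of two basis vectors determines the unordered pair of summands. It follows that
\[
\delta_{ij}(\bv)\eqdef p_i(\bv+\be_j)-p_i(\bv)=p_j(\bv+\be_i)-p_j(\bv),
\]
and that $\delta_{ij}(\bv)\neq0$ implies $p_i(\bv)=p_j(\bv)$.

Phases increase by one along a line. Therefore the first expression for $\delta_{ij}$ is invariant under translation by $\be_i$, and the second under translation by $\be_j$. So $\delta_{ij}$ is constant on each plane parallel to $\be_i$ and $\be_j$. If it is non-zero on such a plane, then $p_i=p_j$ throughout the plane, and $\delta_{ij}(\bv)=p_j(\bv+\be_j)-p_j(\bv)=1$. Thus $\delta_{ij}$ takes values in $\{0,1\}$.

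For a third direction $l$, the definition gives
\[
\delta_{ij}(\bv+\be_l)-\delta_{ij}(\bv)=\delta_{il}(\bv+\be_j)-\delta_{il}(\bv)\pmod4 .
\]
Both sides lie in $\{-1,0,1\}$, so they are equal as integers. The left-hand side is invariant under translation by $\be_j$. If it were non-zero, $\delta_{il}$ would be unbounded along a line. Hence $\delta_{ij}$ is constant on $\Z^d$. The array is folded if one of these constants is $1$, and regular if they all vanish.
\end{IEEEproof}

Folded arrays cannot be excluded, but they do not contribute to the capacity. We prove this in a form that will also be used in Section~\ref{sec:seq}.

\begin{lemma}
\label{lem:fold}
Let $I$ be $\Z$ or a finite interval. Let $x$ be an array on $\{\bv\in\Z^2:\ell(\bv)\in I\}$ all of whose horizontal and vertical triples are allowed, and in which the phase of a step depends only on its starting level. If $I$ is finite, assume that $x$ is constant on each of the first two and the last two levels. Then $x$ is constant on every level.
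\end{lemma}

\begin{IEEEproof}
It suffices to compare the letters at $\bv+\be_0$ and $\bv+\be_1$ when their level $s$ satisfies $s\pm2\in I$. The two steps leaving $\bv$ have the same phase, so these letters have the same register $C$. Either the two steps leaving $\bv$ are even, or the two steps entering $\bv+\be_0+\be_1$ are even. In both cases the letters have the same registers $A$ and $D$.

Thus $A$ is constant on every level, and the label of an odd step depends only on its starting level. Each of the two even steps just considered is followed by an odd step with the same label. Hence these two even steps have equal labels and phases, and they change $B$ and $N$ by equal amounts. Since they share an endpoint, the two letters also have the same registers $B$ and $N$.
\end{IEEEproof}

Applying the lemma in each plane parallel to $\be_i$ and $\be_j$, we see that a folded array is invariant under translation by $\be_i-\be_j$.

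A regular array has a translate with $p_i(\bv)=v_i\bmod4$ for all $i$ and $\bv$. We call such an array \emph{aligned}. For $\bmm\in\Z^d$, the \emph{cell} $\bmm$ is the set $2\bmm+\{0,1\}^d$. In an aligned array, the even steps are exactly those that stay within a cell.

\begin{lemma}
\label{lem:reg}
For every aligned $x\in\Xd$ there are tilings $\zeta_i\in Z$, $i\in[d]$, representing pairs $(y^i,w^i)\in E$, such that:
\begin{enumerate}
\item for $\bv$ in the cell $\bmm$ and $t=0,1$,
\begin{equation}
\label{eq:labels}
z^i_t(\bv)=\zeta_i(m_i,\ell(\bmm)-m_i+t);
\end{equation}
\item $\sum_iw^i_s\leq1$ for every $s\in\Z$;
\item $D$ is constant on each cell, and vanishes on the cell $\bmm$ unless $y^i_{\ell(\bmm)}=1$ for all $i$.
\end{enumerate}
Conversely, given tilings $\zeta_i$ that satisfy 2) and a function $D:\Z^d\to[K]$ that satisfies 3), there is an aligned array in $\Xd$ with the labels \eqref{eq:labels} and with this register $D$.
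\end{lemma}

\begin{IEEEproof}
Fix $j\neq i$. An even step and the odd step after it have the same label. Therefore, when comparing $z^i(\bv)$ with $z^i(\bv+\be_j)$, we may choose the parity of $v_i$. If $v_j$ is even, take $v_i$ odd. The steps in direction $j$ from $\bv$ and from $\bv+\be_i$ preserve $A$, so $z^i(\bv+\be_j)=z^i(\bv)$. If $v_j$ is odd, take $v_i$ even. Then
\[
z^i_0(\bv+\be_j)=B_0(\bv+\be_i+\be_j)-B_0(\bv+\be_j)=B_1(\bv+\be_i)-B_1(\bv)=z^i_1(\bv).
\]
Thus $z^i$ is a function of the cell, and $z^i_0(\bmm+\be_j)=z^i_1(\bmm)$ for all $j\neq i$. Consequently $z^i_0(\bmm)$ depends only on $m_i$ and on $\ell(\bmm)-m_i$. This defines a map $\zeta_i$ that satisfies \eqref{eq:labels}. The conditions involving $R_{\rm h}$ and $R_{\rm v}$ in Definition~\ref{def:X} say that $\zeta_i\in Z$.

Consider a cell $\bmm$ with $\ell(\bmm)=s$. By \eqref{eq:rep} and \eqref{eq:labels}, every step in direction $i$ inside this cell has $f(z_0)=y^i_s$ and $g(z_0)=w^i_s$. This gives 3). Such a step also changes $N_0$ by $(-1)^{m_i}w^i_s$. Hence the largest and the smallest value of $N_0$ on the cell differ by $\sum_iw^i_s$. Since $N_0\in\{0,1\}$, we obtain 2).

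For the converse, choose $U:\Z\to\Z_3^4$ and $S_i:\Z^2\to T$ with
\[
U(a+1)-U(a)=\bu_{a\bmod4},\qquad S_i(r+1,s)-S_i(r,s)=\zeta_i(r,s-r).
\]
Let $\chi(a)=1$ if $a\equiv1,2\pmod4$, and $\chi(a)=0$ otherwise. For $\bv$ in the cell $\bmm$, with $s=\ell(\bmm)$, define
\begin{align*}
C(\bv)&=\sum_iU(v_i), & A_t(\bv)&=\sum_iS_i(m_i,s+t-1),\\
B_t(\bv)&=\sum_iS_i(\lceil v_i/2\rceil,s+t), & N_t(\bv)&=\sum_i\chi(v_i)\,w^i_{s+t}.
\end{align*}
Condition 2) ensures that $N_t(\bv)\in\{0,1\}$.

Consider a move in direction $i$. If $v_i$ is even, the move preserves $\bmm$ and $s$, increases $\lceil v_i/2\rceil$ from $m_i$ to $m_i+1$, and changes $\chi(v_i)$ by $(-1)^{m_i}$. If $v_i$ is odd, it increases $m_i$ and $s$ by one, and preserves $\lceil v_i/2\rceil$ and $\chi(v_i)$. In both cases the formulas give a step with phase $v_i\bmod4$ and label \eqref{eq:labels}. Consecutive steps form allowed triples because $\zeta_i\in Z$.
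\end{IEEEproof}

We can now compute the capacity in all dimensions at once.

\begin{proposition}
\label{prop:cap}
For every $d\geq2$ we have $h(\Xd)=a_d$.
\end{proposition}

\begin{IEEEproof}
Fix $d$. We count the patterns that appear on the box $[2n]^d$, starting with an upper bound. Folded arrays contribute $2^{O(n^{d-1})}$ patterns. For regular arrays there are $4^d$ choices of phases, and we fix one of them. By \eqref{eq:labels}, the labels within any bounded distance of the box are determined by $d$ patterns of $Z$ on squares of side $O(n)$. Since $h(Z)=0$, there are $2^{o(n^2)}$ choices for these labels, and we fix them too.

Take two arrays with these phases and labels. The difference between their registers $C$ is constant. Let $F$ be the difference between their registers $A$, $B$, or $N$. Near the box, $F$ is constant on cells, and $F_t(\bmm+\be_i)=F_{t+1}(\bmm)$ for every $i$, whenever both components exist. This implies
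\[
F_t(\bmm+\be_0)=F_t(\bmm+\be_1).
\]
Indeed, both sides equal $F_{t+1}(\bmm)$ if $t$ is not the last index, and both equal $F_{t-1}(\bmm+\be_0+\be_1)$ if it is. Thus there are only $2^{O(n^{d-1})}$ possibilities for $C$, $A$, $B$, and $N$ on the box.

It remains to count the possibilities for $D$. By Lemma~\ref{lem:reg}, each of the $d-1$ positions $0,\dots,d-2$ lies in the support of at most one of the $d$ sequences $w^i$. Hence some $w^i$ vanishes at all of them. By \eqref{eq:E} with $e=d$, any $n+1$ consecutive entries of $y^i$ contain at most $\gamma_d(n+1)+1$ ones. The cells that meet the box form at most $(n+1)^{d-1}$ rows, each with at most $n+1$ consecutive values of $\ell(\bmm)$. So the labels permit a non-zero value of $D$ in at most $\gamma_dn^d+O(n^{d-1})$ of these cells. Altogether,
\[
h(\Xd)\leq2^{-d}\gamma_d\log K=a_d.
\]

For the lower bound, put $y_s=\lfloor(s+1)\gamma_d\rfloor-\lfloor s\gamma_d\rfloor$. The number of ones among $n$ consecutive entries of $y$ differs from $\gamma_dn$ by less than one. Let $w^i$ be the indicator of $i+d\Z$. It contains $e-1$ consecutive zeros only if $e\leq d$, and then $\gamma_e\geq\gamma_d$. Hence $(y,w^i)\in E$, and we choose a tiling $\zeta_i$ that represents this pair. The supports of the $w^i$ are disjoint. By the converse part of Lemma~\ref{lem:reg}, the register $D$ can therefore be chosen freely on at least $n^{d-1}(\gamma_dn-1)$ cells of the box. This gives $h(\Xd)\geq a_d$.
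\end{IEEEproof}

\section{The Possible Sequences of Capacities}
\label{sec:seq}

Our next task is to change the limit and to make the constraint mixing.

\begin{lemma}
\label{lem:mix}
Let $(a_d)$ be as in Section~\ref{sec:count}, and let $\lambda=\frac1P\log M$ for positive integers $P$ and $M$. There is a mixing system $X''$ with window $3$ such that $h((X'')^{\otimes d})=\lambda+a_d$ for all $d\geq2$.
\end{lemma}

\begin{IEEEproof}
Consider an alphabet in which every letter has a position in $\Z_P$, with $M$ letters at position $0$ and one letter at each other position. Let $Y$ be the system in which the position increases by one from each letter to the next. In $Y^{\otimes d}$ the position at $\bv$ is $\ell(\bv)$ plus a constant, so $h(Y^{\otimes d})=\lambda$. The product $X'\eqdef X\times Y$ has window $3$, and $h((X')^{\otimes d})=\lambda+a_d$ by Proposition~\ref{prop:cap}.

We now add letters $(\alpha,j)$, where $\alpha$ is a quadruple of old letters and $0\leq j\leq P$. The \emph{connector} between two words of $X'$ of length at least two is the word $(\alpha,0)\cdots(\alpha,P)$, where $\alpha$ lists the last two letters of the first word and the first two letters of the second. Consider all sequences in which such words alternate with their connectors, and let $X''$ be the system that allows exactly the triples occurring in them. Then $X'\subseteq X''$.

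Any word of $X''$ can be extended so as to begin and end with two old letters. Two such words can be joined by a connector, a word of $X'$ of any length at least two, and another connector. Hence $X''$ is mixing.

Let $x\in(X'')^{\otimes d}$. For $j<P$ and every $i$, we have $x_\bv=(\alpha,j)$ if and only if $x_{\bv+\be_i}=(\alpha,j+1)$. Therefore a new letter fills its entire level, and the connectors cut $x$ into slabs of old letters. In a slab with finitely many levels, $x$ is constant on each of the first two and the last two levels. All steps leaving the first level then have the same phase, and by induction the same holds on each later level. By Lemma~\ref{lem:fold}, applied in every coordinate plane, the $X$-component is constant on each level of the slab. The $Y$-position is also constant on each level, and it equals $0$ on at most $t/P+1$ of any $t$ consecutive levels of the slab.

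Connectors occupy $P+1$ levels. It follows that arrays all of whose slabs have finitely many levels produce at most
\[
2^{O(n)}M^{n^{d-1}(n/P+O(1))}
\]
patterns on $[n]^d$. By Poincar\'e recurrence, an ergodic measure on $(X'')^{\otimes d}$ is carried either by these arrays or by $(X')^{\otimes d}$. In the first case its entropy is at most $\lambda$. The variational principle now gives $h((X'')^{\otimes d})=\lambda+a_d$.
\end{IEEEproof}

This brings us to our main theorem.

\begin{theorem}
\label{th:main}
Let $\lambda$ be real, and let $(a_d)_{d\geq2}$ satisfy $0\leq a_{d+1}\leq a_d/2$ for all $d\geq2$. The following are equivalent:
\begin{enumerate}
\item There is a fully constrained system $\Gamma$ with $\tcap(\God)=\lambda+a_d$ for all $d\geq2$.
\item There is such a system that is mixing and has window $3$.
\item The sequence $(a_d)$ is upper semicomputable, and $\lambda=\frac1P\log M$ for some positive integers $P$ and $M$.
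\end{enumerate}
Every such system has $\hind(\Gamma)=\lambda$.
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:mix} shows that 3) implies 2), which trivially implies 1). Assume 1). Since $a_d\to0$, Theorem~\ref{th:limit} shows that $\lambda=\hind(\Gamma)$ has the required form. In particular $\lambda$ is computable. The sequence of capacities is upper semicomputable, and therefore so is $(a_d)$.
\end{IEEEproof}

When the limit is zero, a decay hypothesis of this type cannot be avoided.

\begin{theorem}
\label{th:decay}
Let $\Gamma$ be fully constrained, with window $k\geq2$ and $\hind(\Gamma)=0$. Then for all $d\geq1$,
\[
\tcap(\Gamma^{\otimes(d+1)})\leq\left(1-\frac1k\right)\tcap(\God).
\]
\end{theorem}

\begin{IEEEproof}
Let $X\subseteq\Sigma^\Z$ be the corresponding set of sequences. Call a position $j$ \emph{free} in $x\in X$ if $x_j$ alone can be changed without leaving $X$. This depends only on the word of length $2k-1$ centered at $j$.

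We claim that no $x\in X$ has more than $J\eqdef2k|\Sigma|^{2k-1}$ free positions. Otherwise there are free positions $j<j'$ that are congruent modulo $2k$ and have the same centered word. Repeating $x_j\cdots x_{j'-1}$ gives a periodic sequence $x'\in X$ in which all positions congruent to $j$ modulo $j'-j$ are free. They are at least $2k$ apart, so they can be changed independently. In the array $\bv\mapsto x'_{\ell(\bv)}$ we can therefore change all sites on these levels independently. This gives $h(\Xd)\geq1/(j'-j)$ for every $d$, contradicting Theorem~\ref{th:limit}.

Let $N_d$ be the number of patterns of $\Xd$ on $[kn-1]^d$. Slice a pattern of $X^{\otimes(d+1)}$ on $[kn-1]^{d+1}$ into layers according to the last coordinate. Reveal the $(k-1)n$ layers whose index is not congruent to $-1$ modulo $k$. For every remaining site we now know the $k-1$ letters on either side of it in the last direction. These determine its letter unless the site is free in that line, and each line has at most $J$ free sites. Hence
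\[
N_{d+1}\leq N_d^{(k-1)n}\,|\Sigma|^{J(kn)^d}.
\]
Take logarithms, divide by $(kn-1)^{d+1}$, and let $n\to\infty$.
\end{IEEEproof}

\section{Computing the Capacity for Window Two}
\label{sec:two}

We now show that the window in Theorem~\ref{th:main} is as short as possible. For symmetric relations, Friedland \cite{Fri97} obtained computability by reflecting arrays in coordinate hyperplanes. This is not available for a general relation. However, an axial product with window $2$ can always be reflected in the diagonal hyperplanes $v_i-v_j=c$. Such reflections are familiar from statistical mechanics \cite{FILS78}. We use them to reduce the problem to one dimension.

For $d\geq2$ and $n\geq1$, let
\[
\Delta\eqdef\{\bv\in\Z^d:v_0\geq v_1\geq\dots\geq v_{d-1}\geq v_0-n\},\qquad Q\eqdef\{\bv\in\Delta:0\leq\ell(\bv)<d\}.
\]
The sets $Q+t\bone$, $t\in\Z$, partition $\Delta$. We call them \emph{slices}, and we call an ordered pair $(\bv,\bv+\be_i)$ an \emph{edge}. Every edge in $\Delta$ lies in the union of two consecutive slices.

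\begin{definition}
For $\Gamma\subseteq\cP(\Sigma^2)$, let
\[
c_{n,d}(\Gamma)\eqdef\max\frac1{|Q|}H(\xi_{Q+\bone}\mid\xi_Q).
\]
The maximum is over all random arrays $\xi$ on $Q\cup(Q+\bone)$ such that the two slices have the same distribution and the distribution on every edge belongs to $\Gamma$.
\end{definition}

\begin{theorem}
\label{th:two}
Let $\Gamma\subseteq\cP(\Sigma^2)$ be a convex SCS. For all $d\geq2$ and $n\geq1$,
\[
c_{n,d}(\Gamma)-\frac{d^2}{n}\log|\Sigma|\;\leq\;\tcap(\God)\;\leq\;c_{n,d}(\Gamma).
\]
In particular, if $\Gamma$ is a rational polytope, for instance a fully constrained system, then $\tcap(\God)$ can be computed to any precision from $\Gamma$ and $d$.
\end{theorem}

\begin{IEEEproof}
Let $\xi$ be distributed according to a maximizer $\mu$ in \eqref{eq:var}. The chain rule in lexicographic order gives $H(\xi_F)\geq|F|h(\mu)$ for every finite set $F$. The slices of $\xi$ therefore form a stationary process with entropy rate at least $|Q|h(\mu)$. This rate is at most $H(\xi_{Q+\bone}\mid\xi_Q)$, which proves the upper bound.

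Let $\partial\Delta$ be the set of points of $\Delta$ at which one of the $d$ defining inequalities is tight. Recording the slacks in these inequalities identifies $Q$ with the set of $d$-tuples of non-negative integers with sum $n$. A given entry vanishes in a fraction $(d-1)/(n+d-1)$ of these tuples. Hence $|Q\cap\partial\Delta|\leq|Q|d^2/n$.

Extend a maximizer in the definition of $c_{n,d}(\Gamma)$ to a stationary Markov chain of slices, and now let $\xi$ denote the resulting random array on $\Delta$. Its distribution on every edge belongs to $\Gamma$. Let $\rho$ be its entropy per slice conditioned on all of $\xi_{\partial\Delta}$. This is the entropy rate of $\xi$ minus that of $\xi_{\partial\Delta}$, so
\begin{equation}
\label{eq:rho}
\frac{\rho}{|Q|}\geq c_{n,d}(\Gamma)-\frac{d^2}{n}\log|\Sigma|.
\end{equation}
By the chain rule, any $t$ slices have conditional entropy at least $t\rho$.

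Let $W$ be the group generated by the reflections in the hyperplanes $v_i-v_j\in n\Z$. This is the affine Weyl group generated by the coordinate permutations and the translations by $n(\be_i-\be_j)$. By \cite[Ch.~4]{Hum90}, every orbit of $W$ in $\Z^d$ meets $\Delta$ exactly once, and the points of $\Delta\setminus\partial\Delta$ have trivial stabilizers. Elements of $W$ map edges to edges, preserving their orientation, and commute with translation by $\bone$. No edge has its endpoints strictly on opposite sides of one of the hyperplanes. Hence every edge lies in $\phi(\Delta)$ for some $\phi\in W$.

Given $\xi_{\partial\Delta}$, draw conditionally independent copies $\xi^\phi$ of $\xi$, one for each $\phi\in W$, and set
\[
x_{\phi(\bv)}\eqdef\xi^\phi_\bv,\qquad\bv\in\Delta.
\]
The copies agree on $\partial\Delta$, so $x$ is a well-defined random array on $\Z^d$. Its distribution on every edge belongs to $\Gamma$.

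The sets $\phi(Q+t\bone)$ cover $\Z^d$ and have bounded diameter. Thus a box of side $m$ contains at least $(1-o(1))m^d/|Q|$ of them. Conditioning on $\xi_{\partial\Delta}$ shows that the entropy of $x$ on this box is at least $(1-o(1))m^d\rho/|Q|$.

The distribution of $x$ is invariant under translation by $\bone$ and by the vectors $n(\be_i-\be_j)$, which generate a subgroup of finite index in $\Z^d$. Let $\mu$ be the average of its finitely many translates. Then $\mu$ is shift invariant, and its edge marginals belong to $\Gamma$ by convexity. Concavity of the entropy gives $h(\mu)\geq\rho/|Q|$. The lower bound follows from \eqref{eq:var} and \eqref{eq:rho}.

Finally, if $\Gamma$ is a rational polytope, then $c_{n,d}(\Gamma)$ is the maximum over a rational polytope of a computable function with an explicit modulus of continuity. It is therefore computable.
\end{IEEEproof}

\section{Discussion}
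\label{sec:disc}

The independence entropy gives the limit of the capacities of an axial product. Theorem~\ref{th:main} shows how little it determines about the individual terms, and about the way in which the limit is approached. We record several consequences.

\begin{corollary}
The following hold for mixing fully constrained systems with window $3$.
\begin{enumerate}
\item For each $d\geq2$, the values of $\tcap(\God)$ are exactly the non-negative upper semicomputable numbers.
\item There is a system with $\hind(\Gamma)=0$ whose capacity is uncomputable in every dimension $d\geq2$.
\item There is a system whose capacity is positive in every dimension, but is eventually smaller than every computable positive sequence.
\item No algorithm decides whether $\tcap(\God)=\hind(\Gamma)$ for some $d$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
We apply Theorem~\ref{th:main} with $\lambda=0$. For 1) and 2), take $a_d=\alpha2^{-d}$, where $\alpha\geq0$ is upper semicomputable. Such a number need not be computable. For 3), take $a_d=2^{-d-\beta(d)}$, where $\beta(d)$ is the longest running time of a binary Turing machine with at most $d$ states that halts on the empty input. The function $\beta$ is non-decreasing, can be computed from below, and eventually exceeds every computable function.

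For 4), given $j\geq1$, let $a_d=0$ if the $j$th Turing machine halts within $d$ steps, and $a_d=2^{-d}$ otherwise. The limit is attained if and only if the machine halts. We must check that the constraint can be computed from $j$, and the only step that is not explicit is Theorem~\ref{th:sim}.

Let $E_j$ be the subshift defined by \eqref{eq:E} for this sequence, with $K=2$. Consider triples $(y,w,u)$ of binary sequences in which either $u$ has at most one non-zero entry, or $u$ is the indicator of a coset of $j\Z$ for some $j$ and $(y,w)\in E_j$. These triples form a single effective subshift, and we apply Theorem~\ref{th:sim} to it once. Requiring $u$ to be the indicator of a coset of $j\Z$ is a local rule. Adding this rule and passing to a higher-block presentation gives a tiling system for $E_j$ that has zero entropy and is computed from $j$.
\end{IEEEproof}

Our characterization is not complete. For sequences tending to zero, halving at every step is sufficient, given upper semicomputability, while shrinking by some fixed factor is necessary. For window $3$, Theorems~\ref{th:main} and~\ref{th:decay} give the constants $\frac12$ and $\frac23$, respectively. The constant $\frac12$ appears because each stored symbol occupies two consecutive positions on a line, and this repetition is what removes the contribution of folded arrays in Lemma~\ref{lem:fold}. We do not know whether every non-negative upper semicomputable sequence with $a_{d+1}\leq\theta a_d$ occurs when $\frac12<\theta<1$. Nor do we know whether Theorem~\ref{th:decay} extends to positive limits, in the sense that the excess $\tcap(\God)-\hind(\Gamma)$ must shrink by a fixed factor at every step.

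\end{document}
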